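# A short proof of the oracle inequality for sparse PCA with missing observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lounici's oracle inequality states that, when each entry of a sub-gaussian sample is observed with probability $\delta$, an $l_0$-penalized estimator recovers an $s$-sparse first principal component with squared error of order $s\log(ep)/(\delta^2n)$. We give a short, self-contained proof. The dependence on $\delta$ comes from one observation: the matrix of the bias-corrected quadratic form has a nonnegative trace and at most one positive eigenvalue, so its trace norm is at most twice its Frobenius norm. The proof gives explicit constants. It also shows that the sample size condition, the cap on the sparsity of the estimator and the low-rank condition of the original paper are unnecessary.

## 1. Introduction

Consider independent copies $X_1,\dots,X_n$ of a centered random vector $X\in\mathbb R^p$ with covariance matrix

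$$\Sigma=\sigma_1\theta_1\theta_1^\top+\sigma_2\Upsilon . \tag{1.1}$$

Here $\sigma_1>\sigma_2\ge0$, $\theta_1$ is a unit vector, and $\Upsilon$ is symmetric positive semi-definite, has spectral norm at most $1$ and satisfies $\Upsilon\theta_1=0$. The data are the masked vectors $Y_1,\dots,Y_n$ with coordinates

$$Y_i^{(j)}=\xi_{i,j}X_i^{(j)}. \tag{1.2}$$

The $\xi_{i,j}$ are i.i.d. Bernoulli variables with known mean $\delta\in(0,1]$, independent of the $X_i$. The problem is to estimate $\theta_1$ when its number $|\theta_1|_0$ of nonzero coordinates is small but unknown.

Masking biases the sample covariance matrix. The correction used in [7, 9] is

$$\tilde\Sigma_n=\frac1{\delta^2n}\sum_{i=1}^n\Big(Y_iY_i^\top-(1-\delta)\,\mathrm{diag}(Y_iY_i^\top)\Big). \tag{1.3}$$

Lounici [8] inserted it into the penalized criterion of d'Aspremont, Bach and El Ghaoui [4] and studied

$$\hat\theta_1\in\operatorname*{argmax}_{|\theta|_2=1,\ |\theta|_0\le\bar s}\big(\theta^\top\tilde\Sigma_n\theta-\lambda|\theta|_0\big). \tag{1.4}$$

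His main result, Theorem 1 of [8], says that for a suitable $\lambda$ this estimator has squared error of order $|\theta_1|_0\log(ep)/(\delta^2n)$. It extends to incomplete data and unknown sparsity a bound of Vu and Lei [12]. Other estimators for the same problem are analyzed in [5, 10].

The difficulty is the power of $\delta$. In a fixed direction, each summand of (1.3) is a difference of two quadratic forms, and bounding them separately gives $\delta^{-3}$ in place of $\delta^{-2}$. The argument in [8] splits $\tilde\Sigma_n$ into its diagonal and off-diagonal parts. It expands the $m$-th power of a quadratic form, estimates signed and absolute moments separately, and applies a modified Bernstein inequality. One identity in that expansion fails in general (see Remark 1).

The closest later estimates that we know of are the following.

- Wang, Wang, Balakrishnan and Singh [13, Appendix C] bound the deviations of $\tilde\Sigma_n$ over sparse vectors. The linear term of their bound carries $\delta^{-3}$, where we need $\delta^{-2}$.
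- Klochkov and Zhivotovskiy [6] control the full spectral norm in terms of the effective rank, through a matrix Bernstein inequality.
- Abdalla [1] gives a second moment bound of order $\delta^2$ for the off-diagonal form, and treats the diagonal separately.

Our proof keeps the summand in one piece. Given the mask, it is a quadratic form $X^\top BX$, and its moments are controlled by the trace norm of $B$. The signs of the eigenvalues of $B$ let us pass from the trace norm to the Frobenius norm, whose mean square is read off from the entries. This bounds all absolute moments at once (Lemma 2), with no splitting, expansion of powers or decoupling. The ordinary Bernstein inequality and one net argument then suffice. In the last step, the penalty absorbs both terms of Bernstein's inequality, which removes the side conditions of [8].

The linear algebra fact in Lemma 2 is elementary. It is familiar from spectral graph theory, where it shows that the energy of a complete multipartite graph is twice its spectral radius. We have not seen it used for missing data. The remaining steps are standard: the curvature inequality and the reduction to principal submatrices follow [12] and [8], and paying for a union bound with the penalty is the usual device of model selection [2].

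Section 2 contains the notation and two textbook tools, Section 3 the results, and Section 4 the proofs. Numbered statements of [8] refer to its arXiv version. The minimax lower bound of [8] is a separate result and is not treated here.

## 2. Tools and definitions

We write $|x|_2$ for the Euclidean norm, $J(x)$ for the support of $x$, and $|x|_0=|J(x)|$. For a symmetric matrix $A$, the symbols $\|A\|_1$, $\|A\|_2$ and $\|A\|_\infty$ denote the trace, Frobenius and spectral norms, and $A_J$ is the principal submatrix indexed by $J$. We set $\langle A,B\rangle=\mathrm{tr}(A^\top B)$, so that $\langle A,B\rangle\le\|A\|_\infty\|B\|_1$. For a real random variable $V$,

$$\|V\|_{\psi_2}=\inf\{c>0:\ \mathbb E\exp(V^2/c^2)\le2\}.$$

The next two facts are classical; see [11, Section 5.2.2] and [3, Theorem 2.10]. We include their proofs for completeness.

**Lemma 1.** *The unit sphere of $\mathbb R^k$ has a subset $\mathcal N$ with $|\mathcal N|\le9^k$ such that $\|A\|_\infty\le2\max_{u\in\mathcal N}|u^\top Au|$ for every symmetric $k\times k$ matrix $A$.*

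*Proof.* Let $\mathcal N$ be a maximal set of unit vectors at mutual distances greater than $1/4$. The balls of radius $1/8$ around them are disjoint and lie in a ball of radius $9/8$, so $|\mathcal N|\le9^k$. Take a unit vector $x$ with $|x^\top Ax|=\|A\|_\infty$, and $u\in\mathcal N$ within $1/4$ of $x$. Then $|x^\top Ax-u^\top Au|=|(x-u)^\top A(x+u)|\le\|A\|_\infty/2$. ∎

**Proposition 1 (Bernstein's inequality).** *Let $W,W_1,\dots,W_n$ be i.i.d. real random variables. Suppose that $v,b>0$ satisfy $\mathbb E|W|^m\le m!\,v\,b^m$ for all integers $m\ge2$. Then for each $t>0$, with probability at least $1-2e^{-t}$,*

$$\Big|\sum_{i=1}^n(W_i-\mathbb EW)\Big|\le b\big(2\sqrt{nvt}+t\big).$$

*Proof.* For $0<y<1$, the exponential series and $\log x\le x-1$ give $\log\mathbb Ee^{\pm y(W-\mathbb EW)/b}\le vy^2/(1-y)$. By Markov's inequality, each of $\pm\sum_i(W_i-\mathbb EW)$ exceeds $b\big(nvy/(1-y)+t/y\big)$ with probability at most $e^{-t}$. Choose $y=\sqrt t/(\sqrt t+\sqrt{nv})$. ∎

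## 3. Main results for sparse PCA with missing observations

We work under the distributional hypothesis of [8].

**Assumption 1 (Sub-gaussian observations).** For some numerical constant $c_1>0$ and all $u\in\mathbb R^p$,

$$c_1\|\langle X,u\rangle\|_{\psi_2}^2\le\mathbb E\langle X,u\rangle^2 .$$

Throughout, we use the abbreviations

$$\Delta=\tilde\Sigma_n-\Sigma,\qquad \kappa=\frac{\sigma_1}{c_1},\qquad \rho=\frac{\log(ep)}{\delta^2n}.$$

The probabilistic input is a simultaneous bound on the principal submatrices of $\Delta$.

**Proposition 2.** *Under Assumption 1, with probability at least $1-1/p$, every nonempty $J\subset\{1,\dots,p\}$ satisfies*

$$\|\Delta_J\|_\infty\le16\kappa\big(\sqrt{|J|\rho}+|J|\rho\big). \tag{3.1}$$

The oracle inequality is a deterministic consequence of (3.1).

**Theorem 1.** *Suppose that Assumption 1 holds and that $|\theta_1|_0\le\bar s$. Take*

$$\lambda=C\,\frac{\sigma_1^2}{\sigma_1-\sigma_2}\,\frac{\log(ep)}{\delta^2n}\qquad\text{with}\qquad C\ge\frac{544}{c_1^2}. \tag{3.2}$$

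*Then, with probability at least $1-1/p$, every maximizer in (1.4) satisfies*

$$\|\hat\theta_1\hat\theta_1^\top-\theta_1\theta_1^\top\|_2^2\le8C\,|\theta_1|_0\,\Big(\frac{\sigma_1}{\sigma_1-\sigma_2}\Big)^2\,\frac{\log(ep)}{\delta^2n}.$$

1. This is Theorem 1 of [8], with $C'=8C$. As in the proof given there, the required size of $C$ depends only on $c_1$. The hypothesis $n\ge\delta^{-2}(\bar s+1)\log(ep/\bar s)$ of [8] is not needed.

2. The choice $\bar s=p$ is allowed, and it removes the sparsity constraint from (1.4). This proves Theorem 2 of [8] as well, without its condition on the effective rank $\mathrm{tr}(\Sigma)/\sigma_1$.

3. The event (3.1) does not involve $\lambda$ or $\bar s$. On it, the proof bounds the squared error by $8\lambda|\theta_1|_0/(\sigma_1-\sigma_2)$ for all $\lambda$ above the threshold in (3.2) simultaneously. Data-dependent choices above that threshold are therefore covered.

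## 4. Proofs

For every unit vector $x$, Assumption 1 gives $\mathbb E\exp(\langle X,x\rangle^2/\kappa)\le2$. Since $1+z^m/m!\le e^z$ for $z\ge0$, it follows that

$$\mathbb E\langle X,x\rangle^{2m}\le m!\,\kappa^m\qquad\text{for all integers } m\ge1. \tag{4.1}$$

Taking $m=1$ and $x=\theta_1$ shows that $\sigma_1\le\kappa$.

### 4.1. Proof of Proposition 2

Let $\xi=(\xi_1,\dots,\xi_p)$ be a generic mask, independent of $X$, and let $Y^{(j)}=\xi_jX^{(j)}$.

**Lemma 2.** *For a unit vector $u$, set $W=u^\top\big(YY^\top-(1-\delta)\,\mathrm{diag}(YY^\top)\big)u$. Then $\mathbb EW=\delta^2u^\top\Sigma u$, and*

$$\mathbb E|W|^m\le m!\,\delta^2(2\kappa)^m\qquad\text{for all integers } m\ge2.$$

*Proof.* Let $w=(\xi_ju_j)_{j\le p}$. Then $W=X^\top BX$, where

$$B=ww^\top-(1-\delta)\,\mathrm{diag}(ww^\top).$$

The entries of $B$ are $B_{jk}=\xi_j\xi_ku_ju_k$ for $j\ne k$ and $B_{jj}=\delta\xi_ju_j^2$. Hence $\mathbb EB=\delta^2uu^\top$, which gives the formula for $\mathbb EW$. The entries also show that

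$$\|B\|_2\le1,\qquad \mathbb E\|B\|_2^2=\delta^2\sum_{j\ne k}u_j^2u_k^2+\delta^3\sum_ju_j^4\le\delta^2. \tag{4.2}$$

We have $x^\top Bx\le0$ whenever $x\perp w$, so $B$ has at most one positive eigenvalue, counted with multiplicity. Since $\mathrm{tr}\,B\ge0$, the absolute values of the negative eigenvalues add up to at most the positive one. Therefore

$$\|B\|_1\le2\|B\|_2. \tag{4.3}$$

Fix the mask and write $B=\sum_l\mu_lx_lx_l^\top$ with orthonormal $x_l$. By Jensen's inequality,

$$|W|^m\le\Big(\sum_l|\mu_l|\langle X,x_l\rangle^2\Big)^m\le\|B\|_1^{m-1}\sum_l|\mu_l|\langle X,x_l\rangle^{2m}.$$

As $X$ is independent of the mask, (4.1), (4.3) and $\|B\|_2\le1$ yield

$$\mathbb E\big[|W|^m\,\big|\,\xi\big]\le m!\,\kappa^m\|B\|_1^m\le m!\,(2\kappa)^m\|B\|_2^2 .$$

Take expectations and use (4.2). ∎

*Proof of Proposition 2.* For a fixed unit vector $u$, the quantity $\delta^2n\,u^\top\Delta u$ is a sum of $n$ independent copies of $W-\mathbb EW$. Apply Proposition 1 with $v=\delta^2$, $b=2\kappa$ and $t=4k\log(ep)$, where $k\ge1$. With probability at least $1-2(ep)^{-4k}$,

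$$|u^\top\Delta u|\le8\kappa\big(\sqrt{k\rho}+k\rho\big).$$

For each nonempty $J$, use this bound with $k=|J|$ at every point of the net that Lemma 1 provides in $\mathbb R^J$. If all these bounds hold, then (3.1) follows from Lemma 1. Since $e^4>54$, the probability that one of them fails is at most

$$\sum_{k=1}^p\binom pk9^k\cdot2(ep)^{-4k}\le2\sum_{k\ge1}(6p)^{-k}=\frac2{6p-1}\le\frac1p. \qquad ∎$$

**Remark 1.** The variable $W$ also occurs in [8], where display (4.5) asserts that $\mathbb EW^m=\delta^m\,\mathbb E\langle X,u\rangle^{2m}$. Take $X=(\varepsilon,\varepsilon)^\top$ with $\varepsilon$ a random sign, and $u=(1,1)^\top/\sqrt2$. Then $W\ge\xi_1\xi_2$, so $\mathbb EW^m\ge\delta^2$, whereas the asserted value is $(2\delta)^m$. The identity thus fails for $m=3$ and $\delta<1/8$. The same example shows that the power $\delta^2$ in Lemma 2 is optimal for every $m\geq 2$.

### 4.2. Proof of Theorem 1

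We work on the event (3.1). Put

$$g=\sigma_1-\sigma_2,\quad s=|\theta_1|_0,\quad \hat s=|\hat\theta_1|_0,\quad H=\hat\theta_1\hat\theta_1^\top-\theta_1\theta_1^\top,\quad a=\sqrt{1-\langle\hat\theta_1,\theta_1\rangle^2}\le1.$$

The matrix $H$ has rank at most two and trace zero, and $\|H\|_2^2=2a^2$. Its nonzero eigenvalues, if any, are therefore $\pm a$, and $\|H\|_1=2a$. Moreover, $H$ is supported on $J\times J$ for $J=J(\hat\theta_1)\cup J(\theta_1)$, and $|J|\le s+\hat s$.

By (1.1), $\hat\theta_1^\top\Sigma\hat\theta_1\le\sigma_1(1-a^2)+\sigma_2a^2$, that is, $\langle\Sigma,H\rangle\le-ga^2$. Since $\theta_1$ is feasible in (1.4), we also have $\langle\tilde\Sigma_n,H\rangle\ge\lambda(\hat s-s)$. Subtracting gives

$$ga^2+\lambda(\hat s-s)\le\langle\Delta,H\rangle\le2a\|\Delta_J\|_\infty. \tag{4.4}$$

Set $r=(s+\hat s)\rho$. Using (3.1), the arithmetic-geometric mean inequality, and $a\le1\le\kappa/g$, we get

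$$2a\|\Delta_J\|_\infty\le32\kappa a\sqrt r+32\kappa ar\le\frac g2a^2+(512+32)\frac{\kappa^2}{g}\,r\le\frac g2a^2+\lambda(s+\hat s),$$

where the last step is (3.2). When this is inserted in (4.4), the terms $\lambda\hat s$ cancel and leave $ga^2/2\le2\lambda s$. Hence

$$\|H\|_2^2=2a^2\le\frac{8\lambda s}{g}=8C\,s\,\frac{\sigma_1^2}{g^2}\,\frac{\log(ep)}{\delta^2n}. \qquad ∎$$
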